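# Efficient estimation in volatility models with a rough random nuisance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a finite-dimensional parameter $\vartheta$ from $n$ observations of an Itô process with spot covariance $c(\vartheta,\eta_t)$. The nuisance $\eta$ is an arbitrary adapted process with Hölder regularity $\alpha$ in a moment sense, and may depend on the prices in any way. For every $\alpha\in(0,1)$ we determine the local asymptotic minimax risk and construct an estimator that attains it. The limit is mixed normal. Its information is obtained by projecting off the nuisance derivatives of $c$ of all orders up to $\lfloor 1/(2\alpha)\rfloor+1$. In curved models the classical semiparametric bound therefore ceases to be attainable at $\alpha=1/2$. When no information remains, we obtain the minimax rate under a transversality condition. The lower bounds rest on an explicit stochastic differential equation whose volatility moves slowly around a prescribed loop while its sampled increments are exactly independent and Gaussian. In the two-factor model of forward prices with correlated factors, the optimal rate for the mean-reversion speed is $n^{-1/2}\vee n^{-2\alpha/(2\alpha+1)}$.

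## 1. Introduction

### 1.1. Motivation and setting

Many models of high-frequency prices fix the form of the covariance up to a constant of interest and leave the level of volatility free. Forward curves with exponential loadings, constant betas and constant correlations are of this kind.

Féron, Gruet and Hoffmann [5] studied a two-factor model of electricity forward prices. They computed the best variance for the mean-reversion speed when the volatilities are deterministic, and reached it for random volatilities of regularity $\alpha>1/2$. They also observed that a semiparametric counterpart of local asymptotic mixed normality (LAMN), able to account for a random nuisance, was missing. The restriction on $\alpha$ is serious. It excludes volatilities driven by Brownian motion, as well as rough volatilities, for which $\alpha$ is near $0.1$ [7].

We treat these questions for a general smooth model. Let $\Theta\subset\mathbb R^p$ and $H\subset\mathbb R^m$ be compact convex sets with non-empty interiors. Let $\mathbb S^d$ be the space of symmetric $d\times d$ matrices, and let $c$ be a $C^\infty$ map from a neighbourhood of $\Theta\times H$ to the positive definite matrices. We observe
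$$X_t=\int_0^t b_s\,ds+\int_0^t c(\vartheta,\eta_s)^{1/2}\,dW_s \tag{1}$$
at the times $t_i=i/n$, $0\le i\le n$, and write $\Delta_iX=X_{t_i}-X_{t_{i-1}}$. Here $\vartheta\in\Theta$, $W$ is a $d$-dimensional Brownian motion on a filtered probability space, and $b,\eta$ are progressively measurable, with $\eta_t\in H$. We call the filtered space together with $(W,\vartheta,b,\eta)$ a *configuration*.

For parametric diffusions, the efficiency theory is due to Genon-Catalot and Jacod [8] and Gobet [9]. Bounds for integrated functionals of volatility were obtained by Clément, Delattre and Gloter [3] and by Renault, Sarisoy and Werker [20]. Jacod and Rosenbaum [12] attain them for semimartingale volatility, and Li and Liu [15] also allow long memory. Constant parameters were studied by Li and Xiu [17] and by Li, Todorov and Tauchen [16], for semimartingale volatility. In these works, the semiparametric bounds come from first-order perturbations of the volatility and do not depend on its regularity.

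Three difficulties arise when only regularity is assumed.

1. The nuisance is random and reacts to the prices. A lower bound should hold around the actual joint law of $(W,\eta)$, leverage included.
2. For $\alpha\le1/2$, the squared error of a spot estimator is not negligible at the scale $n^{-1/2}$. Estimating equations that are orthogonal to a higher order remove such errors at a cost in variance; see [24, 19, 1, 4] for independent and panel data. We must decide whether this cost is necessary.
3. Hidden fluctuations of volatility normally show up in the kurtosis and serial dependence of the increments. A sharp lower bound has to defeat estimators that use these features too.

### 1.2. Main results and organisation of the paper

Section 2.1 defines a decreasing sequence of random information matrices $I_1\ge I_2\ge\cdots$. The first is the classical efficient information. Theorem 1 gives an estimator with conditional asymptotic variance $I_k^{-1}$ whenever $\alpha>1/(2k)$.

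Theorem 2 is the main tool. For any small loop of covariance matrices, it constructs a volatility that moves slowly on the loop and produces exactly the observations of a Brownian motion whose covariance is the average of the loop.

The main result is Theorem 3. It shows that the local asymptotic minimax risk is that of the law $\mathcal N(0,I_k^{-1})$, with
$$k=k(\alpha)=\Big\lfloor\frac1{2\alpha}\Big\rfloor+1 .$$
Thus $I_1$ governs $\alpha>1/2$, $I_2$ governs $1/4<\alpha\le1/2$, $I_3$ governs $1/6<\alpha\le1/4$, and so on. At the critical values $\alpha=1/(2j)$, this is proved in the limit of a large Hölder radius. Theorem 4 treats vanishing information. Parameters at distance $n^{-k\alpha/(2\alpha+1)}$ can then generate identical laws of the data, and this is the minimax rate.

Theorem 2 belongs to the tradition of mimicking results [11, 13, 14], which match one-dimensional marginals. Brigo and Mercurio [2] match the whole law on a grid by means of a singular drift in the price. Y. Liu [18] does so with jumps that react to the price within a sampling interval. Here the price has neither drift nor jumps, and its volatility must be regular and stay in the model. The idea of steering a hidden variable so that its conditional law stays uniform comes from posterior matching [21]. Loops with prescribed averages come from convex integration [10]. To our knowledge, equation (5) below and the resulting bounds are new.

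Section 3 gives examples. The proofs are in Section 4 and the Appendix. We do not treat price jumps, microstructure noise or singular covariances.

## 2. Construction of the estimators and convergence results

### 2.1. Information of order $k$

Fix $\alpha\in(0,1)$ and $q\ge2$, and write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm.

**Assumption 1.** For all $s,t\in[0,1]$,
$$|b_t|\le L,\qquad \|b_t-b_s\|_2\le L|t-s|^\alpha,\qquad \|\eta_t-\eta_s\|_q\le L|t-s|^\alpha .$$

We denote by $\mathcal P(L)$ the class of configurations satisfying Assumption 1.

At a point $(\theta,x)$, equip $\mathbb S^d$ with the Fisher inner product $\langle M,M'\rangle_c=\frac12\operatorname{tr}(c^{-1}Mc^{-1}M')$, where $c=c(\theta,x)$. The osculating space of order $k$ is
$$O_k(\theta,x)=\operatorname{span}\{\partial_x^\mu c(\theta,x):1\le|\mu|\le k\}.$$
Let $D_j(\theta,x)$ be the component of $\partial_{\theta_j}c$ orthogonal to $O_k$. Set
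$$J_k(\theta,x)=\big(\langle D_i,D_j\rangle_c\big)_{1\le i,j\le p},\qquad I_k=I_k(\vartheta,\eta)=\int_0^1J_k(\vartheta,\eta_t)\,dt .$$
The space $O_1$ is the usual nuisance tangent space.

**Assumption 2 (at order $k$).** On a neighbourhood of $\Theta\times H$, each map $x\mapsto c(\theta,x)$ is an injective immersion, and $\dim O_k$ is constant.

**Assumption 3 (identification, at order $k$).** Almost surely, $I_k$ is invertible, and there is no $\theta\in\Theta\setminus\{\vartheta\}$ such that $c(\vartheta,\eta_t)\in c(\theta,H)$ for almost every $t$.

We also need neighbourhoods of a configuration $P$ with components $(W,\vartheta,b,\eta)$. Let $\mathcal V_\delta(P,L)$ consist of the configurations in $\mathcal P(L)$, with components $(W',\vartheta',b',\eta')$, whose filtered space carries a progressively measurable process $\eta^\circ$ such that
$$(W',\eta^\circ)\overset{\text{law}}{=}(W,\eta),\qquad |\vartheta'-\vartheta|\le\delta,\qquad \sup_t\|\eta'_t-\eta^\circ_t\|_2\le\delta .$$
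These neighbourhoods retain the dependence between the volatility and the Brownian motion.

### 2.2. Estimation of $\vartheta$

*Construction of an estimator.* Work under Assumption 2. Let $\Theta'\times H'$ be a compact convex neighbourhood of $\Theta\times H$ on which it holds. Choose a smooth map $r:\Theta'\times\mathbb S^d\to H'$, with bounded derivatives, such that $r(\theta,c(\theta,x))=x$ on $\Theta\times H$. The inverse function theorem provides such maps locally, and a partition of unity glues them because $H'$ is convex.

For a window $\ell$ and $i>\ell$, put
$$Z_i=n\,\Delta_iX\,\Delta_iX^{\top},\qquad \widehat c_i=\frac1\ell\sum_{j=i-\ell}^{i-1}Z_j,\qquad \widehat\eta_i(\theta)=r(\theta,\widehat c_i).$$
Define the linear map $A(\theta,x):\mathbb S^d\to\mathbb R^p$ by $A[M]=(\langle D_j,M\rangle_c)_{j\le p}$, and set
$$G_n(\theta)=\frac1n\sum_{i>\ell}A(\theta,\widehat\eta_i(\theta))\big[Z_i-c(\theta,\widehat\eta_i(\theta))\big].$$
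Let $\widehat\vartheta_n$ minimise $\sum_{i>\ell}\operatorname{dist}(\widehat c_i,c(\theta,H))$ over $\theta\in\Theta$. The *estimator of order $k$*, written $\widetilde\vartheta_{k,n}$, is a zero of $G_n$ in $\Theta'$ closest to $\widehat\vartheta_n$. If there is no zero, it equals $\widehat\vartheta_n$. All choices are made measurably.

*Convergence results.* Throughout, $N$ is a standard Gaussian vector in $\mathbb R^p$, independent of everything else.

**Theorem 1.** *Let $k\ge1$ and $q\ge k+1$, and work under Assumption 2 at order $k$.*

1. *Let $\alpha>1/(2k)$ and $\ell=\lceil n^{1/(k+1)}\log n\rceil$. If $P\in\mathcal P(L)$ satisfies Assumption 3, then*
$$\sqrt n\,(\widetilde\vartheta_{k,n}-\vartheta)\to I_k^{-1/2}N\quad\text{stably in law.}$$
*Along any sequence $Q_n\in\mathcal V_{\delta_n}(P,L)$ with $\delta_n\to0$, the variable $\sqrt n(\widetilde\vartheta_{k,n}-\vartheta_{Q_n})$ converges in law to the same limit.*
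2. *Let $\ell=\lceil n^{2\alpha/(2\alpha+1)}\rceil$. If $c$ is injective and $J_k$ is invertible on $\Theta\times H$, then, uniformly over $\mathcal P(L)$,*
$$\widetilde\vartheta_{k,n}-\vartheta=O_{\mathbb P}\big(n^{-1/2}+n^{-(k+1)\alpha/(2\alpha+1)}\big).$$

### 2.3. Volatility that the grid cannot detect

Let $\mathbb T=\mathbb R/\mathbb Z$.

**Theorem 2.** *Fix $d$, $q\ge2$ and $0<c_-<c_+$. There are constants $\varepsilon_0,C>0$ with the following property. Let $\gamma:\mathbb T\to\mathbb S^d$ be $C^1$, with eigenvalues in $[c_-,c_+]$ and $|\gamma'|\le\varepsilon\le\varepsilon_0$. Let $U_0$ be $\mathcal F_0$-measurable and uniform on $[0,1]$. For every $n$, there is a continuous adapted process $U$ in $[0,1]$, starting from $U_0$, such that:*

1. *the increments $\Delta_iX$ of $X=\int_0^\cdot\gamma(U_s)^{1/2}dW_s$ are independent with law $\mathcal N\big(0,\frac1n\int_0^1\gamma(u)\,du\big)$;*
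2. *for all $s,t\in[0,1]$,*
$$\|U_t-U_s\|_q\le C\min\big(1,\ \varepsilon\sqrt{n|t-s|},\ \varepsilon n|t-s|\big). \tag{2}$$

It follows from (2) that
$$\varepsilon\|U_t-U_s\|_q\le C\,\varepsilon^{1+\min(1,2\alpha)}\,n^\alpha\,|t-s|^\alpha. \tag{3}$$
For $\alpha\le1/2$, Assumption 1 therefore allows loops of size $n^{-\alpha/(2\alpha+1)}$. At that scale the data cannot distinguish the set $c(\vartheta,H)$ from its loop averages, and these averages leave the set when it is curved.

### 2.4. Efficient estimation of $\vartheta$

Let $w:\mathbb R^p\to[0,\infty)$ be bounded, continuous and even, with convex sublevel sets. Define
$$\mathcal R_n(\delta,L)=\inf_{T_n}\ \sup_{Q\in\mathcal V_\delta(P,L)}\mathbb E_Q\,w\big(\sqrt n\,(T_n-\vartheta_Q)\big),$$
where the infimum is over all estimators. Set
$$\underline{\mathcal R}(L)=\lim_{\delta\to0}\liminf_n\mathcal R_n(\delta,L),\qquad\overline{\mathcal R}(L)=\lim_{\delta\to0}\limsup_n\mathcal R_n(\delta,L).$$

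**Theorem 3.** *Let $\alpha\in(0,1)$ and $k=\lfloor1/(2\alpha)\rfloor+1$, and work under Assumption 2 at order $k$. Let $P\in\mathcal P(L_0)$ have $\vartheta$ in the interior of $\Theta$, and put*
$$\mathcal R^\star=\lim_{\lambda\downarrow0}\mathbb E_P\,w\big((I_k+\lambda\,\mathrm{Id})^{-1/2}N\big).$$

1. *We have $\lim_{L\to\infty}\underline{\mathcal R}(L)\ge\mathcal R^\star$. If $1/(2\alpha)$ is not an integer, then $\underline{\mathcal R}(L)\ge\mathcal R^\star$ for every $L>L_0$.*
2. *If moreover $q\ge k+1$ and Assumption 3 holds, then for every $L\ge L_0$,*
$$\overline{\mathcal R}(L)\le\mathcal R^\star=\mathbb E_P\,w(I_k^{-1/2}N),$$
*and this upper bound is achieved by the estimator of Theorem 1(1).*

The limit defining $\mathcal R^\star$ exists by Anderson's lemma. Suppose that $1/(2\alpha)$ is not an integer and that $I_k$ is singular with positive probability. Taking $w(x)=\min(1,|x|/a)$ with $a$ large shows that no estimator is uniformly $\sqrt n$-consistent on any $\mathcal V_\delta(P,L)$ with $L>L_0$. At the critical values of $\alpha$, we do not determine the risk for a fixed $L$.

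**Remark 1.** Classical efficiency cannot be combined with robustness to roughness. Take $b=0$ and $\eta\equiv x$, with $x$ interior to $H$, and suppose that $J_1(\vartheta,x)$ is invertible and differs from $J_2(\vartheta,x)$. Write $A_1$ for the map $A(\vartheta,x)$ of order one. Then $A_1[\partial_x^2c(e,e)]\ne0$ for some $e\in\mathbb R^m$.

Let $T_n$ be regular and efficient in the model with constant nuisance. Apply Theorem 2 to the loop $c(\vartheta,x+\varepsilon e\cos2\pi u)$ with $\varepsilon^2=4Kn^{-1/2}$. By (3), this is admissible for every $K$ and large $n$ when $\alpha<1/2$. The rescaled increments are independent Gaussian vectors with covariance $c+Kn^{-1/2}\partial_x^2c(e,e)+o(n^{-1/2})$. By Le Cam's third lemma [23], $\sqrt n(T_n-\vartheta)$ has asymptotic bias $KJ_1^{-1}A_1[\partial_x^2c(e,e)]$, which is arbitrarily large.

**Remark 2.** The volatility in Theorem 2 is absolutely continuous, with derivative of order $n\varepsilon^2$. For the loops we use when $\alpha\le1/2$, this order is unbounded in $n$. There is thus no conflict with [12, 17], which use the semimartingale structure of volatility and not only its regularity.

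### 2.5. Optimal rates when the information vanishes

Let $\mathcal E$ be the linear span of the differences of values of $c$ on $\Theta\times H$.

**Theorem 4.** *Let $k\ge2$, $\alpha\le1/(2(k-1))$ and $L>0$. Suppose that, at some interior point of $\Theta\times H$, the matrix $J_k$ is singular and $O_k$ spans $\mathcal E$ together with the matrices $\partial_{\theta_j}c$. Then there is $\kappa>0$ such that, for all large $n$, the class $\mathcal P(L)$ contains two configurations with*
$$|\vartheta-\vartheta'|\ge\kappa\,n^{-k\alpha/(2\alpha+1)}$$
*under which $(X_{t_i})_{i\le n}$ has exactly the same law.*

*If moreover the hypotheses of Theorem 1(2) hold at order $k-1$, then $n^{-k\alpha/(2\alpha+1)}$ is the minimax rate over $\mathcal P(L)$.*

The two conditions at the interior point hold in particular when $O_k=\mathcal E$.

## 3. Examples

We take $q$ large enough for the theorems quoted.

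### 3.1. Electricity forward contracts

Consider two maturities $1\le T_1<T_2$ and
$$dX^j_t=b^j_t\,dt+e^{-\vartheta(T_j-t)}\sigma_t\,dB_t+\overline\sigma_t\,d\overline B_t,\qquad j=1,2.$$
The Brownian motions $B,\overline B$ have a known correlation $\rho\in(-1,1)$. The model of [5] is the case $\rho=0$. Put $\chi=e^{-\vartheta(T_2-T_1)}$ and $\eta_t=(s_t,\overline s_t)=(e^{-\vartheta(T_1-t)}\sigma_t,\overline\sigma_t)$. Let $\Theta$ and $H$ be a compact interval in $(0,\infty)$ and a compact rectangle in $(0,\infty)^2$. Then
$$c=\mathsf L\,S\,\mathsf L^\top,\qquad \mathsf L=\begin{pmatrix}1&1\\ \chi&1\end{pmatrix},\qquad S=\begin{pmatrix}s^2&\rho s\overline s\\ \rho s\overline s&\overline s^2\end{pmatrix}.$$
The Fisher inner product is invariant under congruence, and
$$\mathsf L^{-1}(\partial_\chi c)\,\mathsf L^{-\top}=\frac1{1-\chi}\begin{pmatrix}-2S_{11}&S_{11}-S_{12}\\ S_{11}-S_{12}&2S_{12}\end{pmatrix}.$$
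Moving $S$ in this direction changes its correlation at speed $(1-\rho^2)s/((1-\chi)\overline s)>0$. For a fixed matrix $c$, the correlation of $\mathsf L^{-1}c\,\mathsf L^{-\top}$ is therefore strictly monotone in $\chi$, so the parametrisation is injective. The efficient information for a Gaussian correlation is $(1-\rho^2)^{-2}$. Hence, for every $\rho$,
$$I_1=\frac{(T_2-T_1)^2}{(e^{\vartheta T_2}-e^{\vartheta T_1})^2}\int_0^1\frac{e^{2\vartheta t}\sigma_t^2}{\overline\sigma_t^2}\,dt ,$$
which is the expression found in [5].

If $\rho=0$, then $O_k=O_1$ for all $k$, and $I_1^{-1}$ is the optimal conditional variance at every regularity. If $\rho\ne0$, the second derivatives of $S$ span $\mathbb S^2$. Then $I_1^{-1}$ is optimal for $\alpha>1/2$, while the minimax rate over $\mathcal P(L)$ is
$$n^{-1/2}\vee n^{-2\alpha/(2\alpha+1)} .$$
So the threshold $1/2$ in [5] is sharp as soon as the factors are correlated, although $I_1$ does not depend on $\rho$. At $\alpha=0.1$ the optimal rate is $n^{-1/6}$.

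### 3.2. Constant correlation

Let $c$ be the matrix $S$ above, with $\vartheta=\rho$ in a compact subinterval of $(0,1)$. Then $J_1=(1-\vartheta^2)^{-2}$ and $O_2=\mathbb S^2$. The minimax rate for a constant correlation between two prices is again $n^{-1/2}\vee n^{-2\alpha/(2\alpha+1)}$.

### 3.3. A common volatility factor

Every threshold can produce a jump in the bound. For $d\ge2$, let $c(\vartheta,x)=\operatorname{diag}(e^{\vartheta+jx})_{1\le j\le d}$. Then
$$J_k=\frac12\min\Big\{\sum_{j=1}^d f(j)^2:\ f\text{ polynomial},\ \deg f\le k,\ f(0)=1\Big\}.$$
Let $f_0,\dots,f_{d-1}$ be the orthonormal polynomials for the counting measure on $\{1,\dots,d\}$. For $k<d$, we get $J_k^{-1}=2\sum_{l\le k}f_l(0)^2$. This is strictly increasing in $k$, because the zeros of $f_l$ lie in $(1,d)$. Also $O_d=\mathcal E$.

For $d=3$, the optimal variance is $14/3$ when $\alpha>1/2$ and $38$ when $1/4<\alpha<1/2$. For $\alpha<1/4$, the optimal rate is $n^{-3\alpha/(2\alpha+1)}$.

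## 4. Proofs

### 4.1. Preliminaries

The letter $C$ denotes constants that do not depend on $n$ or on the configuration. Put $\xi_i=\sqrt n\,\Delta_iW$ and $B_j=c^{-1/2}D_jc^{-1/2}$. For an adapted $H$-valued process $\eta$, define $S_n(\vartheta,\eta)\in\mathbb R^p$ by
$$S_n^j(\vartheta,\eta)=\frac1{2\sqrt n}\sum_{i=1}^n\operatorname{tr}\big(B_j(\vartheta,\eta_{t_{i-1}})(\xi_i\xi_i^\top-\mathrm{Id})\big).$$
Under Assumption 2 the maps $B_j$ are smooth. Orthogonality of martingale differences gives, for $\eta,\eta'$ adapted to the same filtration,
$$\|S_n(\vartheta,\eta)-S_n(\vartheta',\eta')\|_2\le C\big(|\vartheta-\vartheta'|+\sup_t\|\eta_t-\eta'_t\|_2\big). \tag{4}$$
The following two lemmas are proved in the Appendix.

**Lemma 1.** *If $\eta$ is continuous in $L^2$, then $S_n(\vartheta,\eta)\to I_k(\vartheta,\eta)^{1/2}N$ stably in law.*

**Lemma 2.** *Let $k\ge1$. There exist $a_*>0$ and loops $z_a:\mathbb T\to\mathbb R^m$, indexed by $a=(a_\mu)_{1\le|\mu|\le k}$ with $|a|\le a_*$ and smooth in $(a,u)$, with the following property. Put $a^\varepsilon_\mu=\varepsilon^{k-|\mu|}a_\mu$. As $\varepsilon\to0$,*
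$$\int_0^1\!\big(c(\theta+\varepsilon^kv,\,x+\varepsilon z_{a^\varepsilon}(u))-c(\theta,\,x+\varepsilon z_0(u))\big)du=\varepsilon^k\Big(\partial_\theta c\,v+\sum_\mu a_\mu\partial_x^\mu c\Big)(\theta,x)+O(\varepsilon^{k+1}),$$
*uniformly for $(\theta,x)\in\Theta\times H$, $|a|\le a_*$ and bounded $v$.*

### 4.2. Proof of Theorem 1

We argue along an arbitrary sequence of configurations in $\mathcal P(L)$, and omit the index $n$ from $\vartheta$ and $\eta$. Write $c_t=c(\vartheta,\eta_t)$, $\widehat\eta_i=\widehat\eta_i(\vartheta)$ and $\varrho_n=\ell^{-1/2}+(\ell/n)^\alpha$. For both windows, $\varrho_n\to0$.

**Step 1.** Let $\overline c_i$ and $\overline b_i$ be the averages of $c_t$ and $b_t$ over $[t_{i-1},t_i]$, and let $m_i=\sqrt n\int_{t_{i-1}}^{t_i}c_t^{1/2}dW_t$. Decompose $Z_i=\overline c_i+\zeta_i+R_i$, where
$$\zeta_i=m_im_i^\top-\overline c_i+n^{-1/2}\big(m_ib_{t_{i-1}}^\top+b_{t_{i-1}}m_i^\top\big).$$
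The $\zeta_i$ are martingale differences with bounded conditional moments of every order. Assumption 1 and the Burkholder–Davis–Gundy inequality give $\|R_i\|_q\le Cn^{-1/2}$ and, uniformly in $i$,
$$\|R_i\|_1=o(n^{-1/2}),\qquad \big\|\zeta_i-c_{t_{i-1}}^{1/2}(\xi_i\xi_i^\top-\mathrm{Id})c_{t_{i-1}}^{1/2}\big\|_2=o(1).$$
By Burkholder's inequality, $\|\widehat c_i-c_t\|_q\le C\varrho_n$ for $t\in[t_{i-1},t_i]$. Since $r$ is Lipschitz and $r(\vartheta,c_t)=\eta_t$, we also have $\|\widehat\eta_i-\eta_t\|_q\le C\varrho_n$.

**Step 2.** The map $A(\vartheta,x)$ vanishes on $O_k(\vartheta,x)$. Taylor's formula therefore yields
$$\big|A(\vartheta,x)[c(\vartheta,x')-c(\vartheta,x)]\big|\le C|x'-x|^{k+1}.$$
As $q\ge k+1$, the terms $\overline c_i-c(\vartheta,\widehat\eta_i)$ contribute $O(\varrho_n^{k+1})$ to $G_n(\vartheta)$ in $L^1$. The $R_i$ contribute $o(n^{-1/2})$. Since $\widehat\eta_i$ is $\mathcal F_{t_{i-1}}$-measurable, the terms $A(\vartheta,\widehat\eta_i)[\zeta_i]$ are martingale differences. Step 1 and their orthogonality give
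$$G_n(\vartheta)=n^{-1/2}S_n(\vartheta,\eta)+o_{\mathbb P}(n^{-1/2})+O_{\mathbb P}(\varrho_n^{k+1}).$$

Now differentiate $G_n$. The terms in which the derivative falls on $A$ are bounded predictable linear forms in $Z_i-c(\vartheta,\widehat\eta_i)$, so their average tends to zero. For the others, use $A[\partial_xc]=0$ and $A[\partial_\theta c]=J_k$. We obtain
$$\partial G_n(\vartheta)=-I_k(\vartheta,\eta)+o_{\mathbb P}(1),\qquad \sup_{\Theta'}|\partial^2G_n|\le C\Big(1+\frac1n\sum_i|Z_i|\Big)=O_{\mathbb P}(1).$$

**Step 3.** By Step 1, the criterion defining $\widehat\vartheta_n$, divided by $n$, is uniformly within $o_{\mathbb P}(1)$ of
$$\mathcal C(\theta)=\int_0^1\operatorname{dist}(c_t,c(\theta,H))\,dt .$$
Thus $\mathcal C(\widehat\vartheta_n)\to0$ in probability.

In case (1), $\mathcal C$ is uniformly within $o_{\mathbb P}(1)$ of the same function built from $\eta^\circ$ and the parameter of $P$. That function has a fixed law and is continuous. By Assumption 3 it vanishes only at the parameter of $P$. In case (2), injectivity and compactness bound $\mathcal C(\theta)$ below by a positive constant whenever $|\theta-\vartheta|$ exceeds a given positive number. In both cases $\widehat\vartheta_n-\vartheta\to0$ in probability, and $I_k(\vartheta,\eta)^{-1}$ is bounded in probability.

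**Step 4.** Outside an event of arbitrarily small probability, $|\partial G_n(\vartheta)^{-1}|$ and $\sup|\partial^2G_n|$ are bounded by a constant for large $n$, and $G_n(\vartheta)$ is as small as we wish. The map $\theta\mapsto\theta-\partial G_n(\vartheta)^{-1}G_n(\theta)$ is then a contraction of a ball of fixed radius about $\vartheta$. So $G_n$ has a unique zero in this ball, at distance $O(|G_n(\vartheta)|)$ from $\vartheta$. By Step 3, this zero is $\widetilde\vartheta_{k,n}$. Consequently
$$\widetilde\vartheta_{k,n}-\vartheta=\big(I_k(\vartheta,\eta)^{-1}+o_{\mathbb P}(1)\big)G_n(\vartheta).$$

In case (2), $\varrho_n\asymp n^{-\alpha/(2\alpha+1)}$ and the claim follows. In case (1), $\varrho_n^{k+1}=o(n^{-1/2})$ because $k\alpha>1/2$. Lemma 1 then gives stable convergence under $P$. Along $Q_n$, inequality (4) allows us to replace the nuisance by $\eta^\circ$ and the parameter by that of $P$, which gives the same limit. ∎

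### 4.3. Proof of Theorem 2

We first work on one sampling interval, rescaled to $[0,1]$. For later use, we let the loop depend on time.

Let $\gamma_t(u)$ and $\partial_u\gamma_t(u)$ be continuous on $[0,1]\times\mathbb T$. Suppose that the eigenvalues of $\gamma_t(u)$ lie in $[c_-,c_+]$ and that $|\partial_u\gamma|\le\varepsilon$. Put
$$\Sigma_t(u)=\int_0^t\gamma_s(u-t+s)\,ds,$$
and let $\varphi_t(u,\cdot)$ be the density of $\mathcal N(0,\Sigma_t(u))$. Consider the system
$$dY_t=\gamma_t(U_t)^{1/2}dW_t,\qquad dU_t=\beta_t(U_t,Y_t)\,dt,\qquad \beta_t(u,y)=1-\frac{\varphi_t(0,y)}{\varphi_t(u,y)}, \tag{5}$$
with $Y_0=0$ and $U_0=u_0\in[0,1]$.

The idea is as follows. If $U$ went round the loop at unit speed from a uniform starting point, then $(U_t,Y_t)$ would have density $\varphi_t$, and the probability flux in the $u$ direction would be $\varphi_t(u,y)$. Subtracting $\varphi_t(0,y)$ does not change the divergence of this flux, and it reduces the speed to $O(\varepsilon)$.

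**Lemma 3.** *There are $\varepsilon_0$ and $C$, depending only on $d,q,c_\pm$, such that the following holds for $\varepsilon\le\varepsilon_0$.*

1. *System (5) has a unique strong solution. It is measurable in $(\gamma,u_0,W)$, and $U_t\in[0,1]$.*
2. *We have $\sup_t\|\beta_t(U_t,Y_t)\|_q\le C\varepsilon$ and $|\mathbb E(U_1-u_0)|\le C\varepsilon^2$.*
3. *If $U_0$ is uniform and independent of $W$, then $(U_1,Y_1)$ has density $\varphi_1(u,y)$ on $[0,1]\times\mathbb R^d$.*

*Proof.* **Step 1: bounds on the coefficients.** Write $\beta=1-e^{-g}$, where $g_t(u,y)=\log(\varphi_t(u,y)/\varphi_t(0,y))$. Put $\omega=1+|y|^2/t$. The eigenvalues of $\Sigma_t/t$ lie in $[c_-,c_+]$, and $|\partial_u\Sigma_t|\le\varepsilon t$. Hence $|g|+|\partial_ug|+\sqrt t\,|\nabla_yg|\le C\varepsilon\omega$, and
$$|\beta|+|\partial_u\beta|+\sqrt t\,|\nabla_y\beta|\le C\varepsilon\,\omega e^{C\varepsilon\omega},\qquad|\beta-g|\le C\varepsilon^2\omega^2e^{C\varepsilon\omega}. \tag{6}$$
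Any continuous martingale $Y$ started at zero with spot covariance at most $c_+\mathrm{Id}$ satisfies
$$\mathbb P\Big(\sup_{s\le t}|Y_s|^2\ge at\Big)\le2d\,e^{-a/(2dc_+)}. \tag{7}$$
For $\varepsilon_0$ small, the variables $\omega^2e^{C\varepsilon\omega}$, evaluated at $y=Y_t$, are therefore bounded in $L^q$ uniformly in $t$.

**Step 2: existence and uniqueness.** In $\beta$, replace $y$ by its projection on the ball $|y|^2\le t(R+\log(1/t))$. By (6), for $\varepsilon_0$ small, the resulting drift and its Lipschitz constant are at most $C_Rt^{-3/4}$, which is integrable. The diffusion coefficient is bounded and Lipschitz. Picard iteration gives a unique strong solution, measurable in the data. Since the drift vanishes at $u=0$ and $u=1$, the process $U$ stays in $[0,1]$.

Apply (7) on the intervals $[2^{-j-1},2^{-j}]$ and sum over $j\ge0$. The probability that $Y$ reaches the boundary of the ball during $(0,1]$ is at most $Ce^{-R/C}$. This bound holds for the truncated solutions and for any solution of (5). These solutions agree until the exit time. Letting $R\to\infty$ proves (1).

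**Step 3: moments.** The first bound in (2) follows from Step 1, and it gives $\|U_t-u_0\|_q\le C\varepsilon$. By (6) and the Cauchy–Schwarz inequality,
$$\mathbb E\beta_t(U_t,Y_t)=\mathbb Eg_t(u_0,Y_t)+O(\varepsilon^2).$$
Put $\Gamma=\Sigma_t(0)^{-1/2}\Sigma_t(u_0)\Sigma_t(0)^{-1/2}-\mathrm{Id}=O(\varepsilon)$ and $\widetilde Y=\Sigma_t(0)^{-1/2}Y_t$. Expanding the Gaussian densities gives
$$\mathbb Eg_t(u_0,Y_t)=\tfrac12\operatorname{tr}\big(\Gamma\,(\mathbb E\widetilde Y\widetilde Y^\top-\mathrm{Id})\big)+O(\varepsilon^2).$$
Now $\mathbb EY_tY_t^\top=\int_0^t\mathbb E\gamma_s(U_s)\,ds=\Sigma_t(0)+O(\varepsilon t)$, so the right side is $O(\varepsilon^2)$. Integrating in $t$ proves (2).

**Step 4: the law.** We have $(\partial_t+\partial_u)\Sigma_t(u)=\gamma_t(u)$. Therefore
$$(\partial_t+\partial_u)\varphi_t=\tfrac12\operatorname{tr}(\gamma_t(u)\nabla_y^2\varphi_t).$$
Also $\beta_t\varphi_t=\varphi_t(u,y)-\varphi_t(0,y)$. This flux has $u$-derivative $\partial_u\varphi_t$ and vanishes at $u=0$ and $u=1$. Hence
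$$\partial_t\varphi_t=-\partial_u(\beta_t\varphi_t)+\tfrac12\operatorname{tr}(\gamma_t(u)\nabla_y^2\varphi_t),$$
and the probability measures $\nu_t=\mathbf 1_{[0,1]}(u)\varphi_t(u,y)\,du\,dy$ solve the Fokker–Planck equation of (5) weakly on $\mathbb R^{1+d}$. They form a weakly continuous curve starting from $\mathrm{Leb}\otimes\delta_0$, and $\int|\beta_t|\,d\nu_t\le2$.

We use the superposition principle ([22, Theorem 2.5], extending [6]). It states that a weakly continuous probability solution of a Fokker–Planck equation, whose Borel coefficients are integrable against $\nu_t\,dt$, is the flow of marginals of a solution of the associated martingale problem. Thus (5) has a weak solution with marginals $\nu_t$. By (1) and the Yamada–Watanabe theorem, it has the law of our strong solution. This proves (3). ∎

*Completion of the proof of Theorem 2.* On $[t_{i-1},t_i]$, solve (5) with the Brownian motion $\sqrt n(W_{t_{i-1}+s/n}-W_{t_{i-1}})$. Restart $Y$ from zero, and start $U$ from its value at $t_{i-1}$. We index the concatenated process $U$ by the original time. Then $\sqrt n\Delta_iX$ is the terminal value of $Y$.

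As $\gamma$ does not depend on time, $\Sigma_1(u)=\int_0^1\gamma$ for every $u$. By Lemma 3(3) and induction, $U_{t_i}$ is uniform and independent of $\Delta_1X,\dots,\Delta_iX$, and these increments have the stated law.

To prove (2), put $\tau=n|t-s|$ and apply Lemma 3(2) conditionally on each interval. Minkowski's inequality gives the bound $C\varepsilon\tau$. For $\tau\ge1$, the two incomplete intervals contribute at most $C\varepsilon$. On the complete intervals, split each increment of $U$ into its conditional mean and a martingale difference. Burkholder's inequality gives the bound $C(\varepsilon\sqrt\tau+\varepsilon^2\tau)$. If $\varepsilon\sqrt\tau\le1$, the first term dominates. Otherwise we use $|U_t-U_s|\le1$. ∎

This proof of (2), and hence of (3), remains valid when the loop used on $[t_{i-1},t_i]$ depends on time and is $\mathcal F_{t_{i-1}}$-measurable.

### 4.4. Proof of Theorem 3

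Part (2) follows from Theorem 1(1), since $k>1/(2\alpha)$ and the convergence there holds along every sequence of shrinking neighbourhoods. We prove part (1). Fix $\delta>0$ and $R\ge1$. Enlarge $\mathcal F_0$ by independent uniform variables, one of which is reserved as $U_0$.

**Step 1: approximation of the nuisance.** Let $K$ be an integer, $s_j=j/K$ and $j'=\max(j-2,0)$. Fix an interior point $x_*$ of $H$. The variables
$$\eta^K_j=(1-1/K)\,\eta_{s_{j'}}+x_*/K$$
lie in a compact convex subset $H_K$ of the interior of $H$. Their linear interpolation at the nodes $s_j$ equals $\int_0^1\eta^K_{\lfloor Kt+v\rfloor}dv$ at time $t$. By the inequalities of Minkowski and Jensen, it has Hölder constant at most $L_0$ in $L^q$. It converges to $\eta$ in $L^2$, uniformly in $t$, as $K\to\infty$.

Encode $\eta_{s_j}$ as a real variable. Successively for $j=0,\dots,K$, apply its randomised conditional distribution function given $(W_{[0,s_j]},V_0,\dots,V_{j-1})$. This produces an $\mathcal F_{s_j}$-measurable uniform variable $V_j$, independent of the conditioning variables. Moreover, $\eta_{s_j}$ is a measurable function of $(W_{[0,s_j]},V_0,\dots,V_j)$. The increments of $W$ after $s_j$ are independent of $\mathcal F_{s_j}$, so by induction $V=(V_j)_j$ is independent of $W$.

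Approximate each $\eta_j^K$ in $L^q$ by a continuous $H_K$-valued function of $(W_{[0,s_{j'}]},V_0,\dots,V_{j'})$. Let $\overline\eta=F(W,V)$ be the linear interpolation of these approximations. An error of at most $e$ at the nodes changes the Hölder constant by at most $2eK^\alpha$. So, for any $\delta'>0$, we can choose $K$ and $F$ such that
$$\sup_t\|\overline\eta_t-\eta_t\|_2\le\delta',\qquad\|\overline\eta_t-\overline\eta_s\|_q\le(L_0+\delta')|t-s|^\alpha. \tag{8}$$
We keep $\delta'<\delta$, $K$ and $F$ fixed until the end of Step 5. Until then, $O(\cdot)$ terms may depend on these choices and on $R$.

We now replace $W$ by a function of the data. Given $V$ and vectors $y_1,\dots,y_n$, define a piecewise linear path $\widehat W$, started at zero, and a path $x$ by
$$\Delta_i\widehat W=n^{-1/2}c(\vartheta,x_{t_{i-1}})^{-1/2}y_i,\qquad x=F(\widehat W,V). \tag{9}$$
For $n\ge K$ this is a valid recursion. Because of the delay $j'$, the path $x$ on $[0,t_i]$ depends only on $y_1,\dots,y_{i-1}$ and on those $V_j$ with $s_j\le t_{i-1}$. It is Lipschitz with constant $K\operatorname{diam}H$.

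**Step 2: the loops.** Since $\dim O_k$ is constant, there are smooth functions $\kappa_\mu:H\to\mathbb R^p$ such that, at $(\vartheta,x)$,
$$\partial_\theta c\,h=\sum_jh_jD_j+\sum_{1\le|\mu|\le k}(\kappa_\mu(x)\cdot h)\,\partial_x^\mu c .$$
For $|h|\le R$, set
$$\vartheta_h=\vartheta+h/\sqrt n,\qquad\varepsilon=(\Lambda n^{-1/2})^{1/k},\qquad a_\mu(h,x)=-\kappa_\mu(x)\cdot h/\Lambda .$$
We choose $\Lambda=\Lambda(R)\ge R$ so large that $|a|\le a_*$. With the loops of Lemma 2, define
$$\Phi_h(x,u)=x+\varepsilon z_{a^\varepsilon(h,x)}(u),\qquad\overline\gamma_h(x)=\int_0^1c(\vartheta_h,\Phi_h(x,u))\,du .$$
For large $n$ we have $\vartheta_h\in\Theta$, and $\Phi_h(x,u)\in H$ for $x\in H_K$. Lemma 2 with $v=h/\Lambda$ gives
$$\overline\gamma_h(x)-\overline\gamma_0(x)=n^{-1/2}\Big(\sum_jh_jD_j(\vartheta,x)+O(\varepsilon)\Big),\qquad\overline\gamma_0(x)=c(\vartheta,x)+O(\varepsilon). \tag{10}$$

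**Step 3: the alternatives.** We construct a configuration $Q_{n,h}$ with parameter $\vartheta_h$, zero drift and nuisance $\eta'_t=\Phi_h(x_t,U_t)$. The path $x$ is given by (9) with $y_i=\sqrt n\Delta_iX$. On $[t_{i-1},t_i]$, the process $U$ is obtained from (5), as in Section 4.3, with the predictable loop
$$\gamma_s(u)=c\big(\vartheta_h,\Phi_h(x_{t_{i-1}+s/n},u)\big).$$
We have $|\partial_u\gamma|\le C\varepsilon$, with $C$ independent of $K$, $F$ and $R$.

At the grid points, $\widehat W-W$ is a martingale with second moment $O(\varepsilon^2)$. Thus $\sup_t|\widehat W_t-W_t|\to0$ in probability, uniformly in $h$. The finitely many node values of $x$ converge in $L^q$ to those of $\overline\eta$. So $x$ satisfies (8) with $\delta'+o(1)$ in place of $\delta'$.

Moreover,
$$|\eta'_t-\eta'_s|\le(1+C\varepsilon)|x_t-x_s|+C\varepsilon|U_t-U_s| .$$
By (3), the Hölder constant of $\eta'$ is at most
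$$L_0+\delta'+o(1)+C\varepsilon^{1+\min(1,2\alpha)}n^\alpha .$$
For $k=1$, the last term is $C\Lambda^2n^{\alpha-1}\to0$. For $k\ge2$, it equals
$$C\Lambda^{(1+2\alpha)/k}\,n^{(2\alpha(k-1)-1)/(2k)} .$$
This tends to zero unless $1/(2\alpha)$ is an integer, in which case it is constant.

Put $L_R=L_0$ in the non-critical case and $L_R=L_0+C\Lambda^{(1+2\alpha)/k}$ in the critical case. We have shown that, if $L>L_R$ and $\delta'$ is small, then $Q_{n,h}\in\mathcal V_\delta(P,L)$ for all $|h|\le R$ and all large $n$.

**Step 4: Gaussian approximation.** Let $\mathbb G_{n,h}$ be the law of $(V,y_1,\dots,y_n)$ under which $V$ has its original distribution and, given $V$ and the past,
$$y_i\sim\mathcal N(0,\overline\gamma_{h,i}),\qquad\overline\gamma_{h,i}=n\int_{t_{i-1}}^{t_i}\overline\gamma_h(x_t)\,dt .$$
Here $x$ is again given by (9). We claim that the law of $(V,y_1,\dots,y_n)$ under $Q_{n,h}$ is within $O(\varepsilon)$ of $\mathbb G_{n,h}$ in total variation.

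On the $i$th interval, put $\gamma_s^\circ=\gamma_s-\int_0^1\gamma_s(u)\,du$. The mixed derivative $\partial_x\partial_u\,c(\vartheta_h,\Phi_h)$ is $O(\varepsilon)$ and $x$ is Lipschitz. Hence $|\gamma_s^\circ-\gamma_0^\circ|=O(\varepsilon/n)$. Since $\gamma_0^\circ$ has mean zero,
$$\Sigma_1(u)-\overline\gamma_{h,i}=\int_0^1(\gamma_s^\circ-\gamma_0^\circ)(u-1+s)\,ds=O(\varepsilon/n).$$

Suppose that $U_{t_{i-1}}$ is uniform given $(V,y_1,\dots,y_{i-1})$. By Lemma 3(3), the conditional law of $(U_{t_i},y_i)$ is then within $O(\varepsilon/n)$ of $\mathrm{Leb}\otimes\mathcal N(0,\overline\gamma_{h,i})$. The sequence $(V,y_1,\dots,y_i,U_{t_i})$ is a Markov chain, and Markov kernels contract total variation. Summing the $n$ errors proves the claim, uniformly in $h$.

**Step 5: LAMN.** Realise $\mathbb G_{n,0}$ by setting $y_i=\overline\gamma_{0,i}^{1/2}\xi_i$. As in Step 3, $x\to\overline\eta$ in $L^2$, uniformly in time. By (10),
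$$\Gamma_i:=\overline\gamma_{0,i}^{-1/2}(\overline\gamma_{h,i}-\overline\gamma_{0,i})\overline\gamma_{0,i}^{-1/2}=n^{-1/2}\Big(\sum_jh_jB_j(\vartheta,x_{t_{i-1}})+O(\varepsilon)\Big).$$
The likelihood ratio $\mathcal L_n(h)=d\mathbb G_{n,h}/d\mathbb G_{n,0}$ satisfies
$$\log\mathcal L_n(h)=\sum_i\Big(\tfrac12\operatorname{tr}\big(\Gamma_i(\xi_i\xi_i^\top-\mathrm{Id})\big)-\tfrac12\xi_i^\top\Gamma_i^2\xi_i+\tfrac14\operatorname{tr}\Gamma_i^2\Big)+O_{\mathbb P}(n^{-1/2}).$$
The $\Gamma_i$ are predictable. Using (4), and writing $\overline I=I_k(\vartheta,\overline\eta)$, we get
$$\log\mathcal L_n(h)=h\cdot S_n(\vartheta,\overline\eta)-\tfrac12h^\top\overline Ih+o_{\mathbb P}(1). \tag{11}$$
By Lemma 1, $(S_n(\vartheta,\overline\eta),\overline I)$ converges in law to $(\overline I^{1/2}N,\overline I)$.

**Step 6: the risk.** Let $\pi=\mathcal N(0,\lambda^{-1}\mathrm{Id})$ and $M>0$. Define
$$\Psi_{R,M}(s,I)=\inf_{\tau\in\mathbb R^p}\int_{|h|\le R}w(\tau-h)\,\big(e^{h\cdot s-h^\top Ih/2}\wedge M\big)\,\pi(dh).$$
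This function is bounded and continuous. Let $L>L_R$. By Steps 3 and 4, the maximal risk of any estimator $T_n$ over $\mathcal V_\delta(P,L)$ is at least
$$\mathbb E_{\mathbb G_{n,0}}\int_{|h|\le R}w\big(\sqrt n(T_n-\vartheta)-h\big)\,(\mathcal L_n(h)\wedge M)\,\pi(dh)-o(1),$$
where the $o(1)$ does not depend on $T_n$. By (11) and dominated convergence,
$$\liminf_n\mathcal R_n(\delta,L)\ge\mathbb E\,\Psi_{R,M}(\overline I^{1/2}N,\overline I).$$
Now let $\delta'\to0$. By (8), $\overline I\to I_k$ in probability. Since $\delta$ was arbitrary,
$$\underline{\mathcal R}(L)\ge\mathbb E\,\Psi_{R,M}(I_k^{1/2}N,I_k)\qquad\text{for }L>L_R .$$

As $R,M\to\infty$, the function $\Psi_{R,M}$ increases to its untruncated version, because $w$ is bounded. Completing the square and applying Anderson's lemma [23, Lemma 8.5] shows that this limit is
$$\mathbb E\,w\big((I+\lambda\mathrm{Id})^{-1/2}N\big)\int e^{h\cdot s-h^\top Ih/2}\,\pi(dh).$$
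At $s=I^{1/2}N$, the last integral has mean one for each fixed $I$. The lower bound therefore tends to $\mathbb E_P\,w((I_k+\lambda\mathrm{Id})^{-1/2}N)$. In the non-critical case, $L_R=L_0$ for every $R$. In the critical case, we let $L\to\infty$ before $R\to\infty$. Finally, let $\lambda\to0$. ∎

### 4.5. Proof of Theorem 4

Let $(\vartheta,x)$ be the given interior point. Write $F_\varepsilon(v,a)$ for the left side in Lemma 2, divided by $\varepsilon^k$. It is continuous and takes values in $\mathcal E$. It equals $F_0(v,a)+O(\varepsilon)$, where
$$F_0(v,a)=\partial_\theta c\,v+\sum_\mu a_\mu\partial_x^\mu c .$$
By hypothesis, $F_0$ maps onto $\mathcal E$. Let $F_0^-$ be a linear right inverse. Since $J_k$ is singular, the kernel of $F_0$ contains a vector $(v^0,a^0)$ with $v^0\ne0$. We scale it so that $|a^0|\le a_*/2$.

On a fixed small ball of $\mathcal E$, the continuous map
$$e\mapsto e-F_\varepsilon\big((v^0,a^0)+F_0^-e\big)$$
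is $O(\varepsilon)$. By Brouwer's theorem, it has a fixed point for small $\varepsilon$. Hence $F_\varepsilon(v,a)=0$ for some $(v,a)=(v^0,a^0)+O(\varepsilon)$.

The two loops $c(\vartheta,x+\varepsilon z_0)$ and $c(\vartheta+\varepsilon^kv,x+\varepsilon z_{a^\varepsilon})$ thus have the same average. By Theorem 2, they define two driftless configurations whose observations have the same law. Take $\varepsilon=\varepsilon_1n^{-\alpha/(2\alpha+1)}$ with $\varepsilon_1$ small. Since $\alpha\le1/2$, inequality (3) shows that both configurations belong to $\mathcal P(L)$. For large $n$, their parameters are at least $|v^0|\varepsilon^k/2$ apart.

Every estimator errs by at least half this distance with probability at least $1/2$ under one of the two configurations. The matching upper bound is Theorem 1(2) at order $k-1$, because $k\alpha/(2\alpha+1)\le1/2$. ∎

## 5. Appendix

### 5.1. Proof of Lemma 1

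By (4), it suffices to treat an adapted step process $\eta$. Then $S_n$ is a finite linear combination, with fixed random coefficients, of block sums $n^{-1/2}\sum_i(\xi_i\xi_i^\top-\mathrm{Id})$.

By the central limit theorem, these sums converge jointly with any finite family of increments of $W$ to a Gaussian vector. The limits of the sums are independent of the increments, because Gaussian third moments vanish. The sums are functions of $W$, so conditioning on $W$ shows that they converge stably, with limits independent of the whole original space. Finally,
$$\operatorname{Cov}\big(\tfrac12\xi^\top B_i\xi,\ \tfrac12\xi^\top B_j\xi\big)=\tfrac12\operatorname{tr}(B_iB_j)=(J_k)_{ij},$$
which identifies the conditional covariance as $I_k$. ∎

### 5.2. Proof of Lemma 2

Choose a smooth loop $z_0$ passing through every point of $\{0,\dots,k\}^m$. No non-zero polynomial of degree at most $k$ vanishes on it. Consider the moment map
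$$z\mapsto\Big(\frac1{\mu!}\int_0^1z(u)^\mu\,du\Big)_{1\le|\mu|\le k}.$$
Its differential at $z_0$ is onto. Otherwise, some non-zero polynomial $f$ of degree at most $k$ with $f(0)=0$ would satisfy $\int_0^1\nabla f(z_0(u))\cdot e(u)\,du=0$ for all smooth loops $e$. Then $\nabla f$ would vanish on $z_0$, hence everywhere, which is impossible.

Restrict the moment map to a finite-dimensional affine space of smooth loops through $z_0$ on which this differential is bijective. The inverse function theorem gives loops $z_a$, smooth in $(a,u)$ for small $a$, such that
$$\frac1{\mu!}\int_0^1\big(z_a^\mu-z_0^\mu\big)\,du=a_\mu .$$
Expand $c$ to order $k$ in $x$ and to order one in $\theta$. The coefficient of $\partial_x^\mu c$ in the difference of the two averages is $\varepsilon^{|\mu|}a^\varepsilon_\mu=\varepsilon^ka_\mu$. The change of parameter contributes $\varepsilon^k\partial_\theta c\,v$. All other terms are $O(\varepsilon^{k+1})$. ∎
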